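\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathsf{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\des}{\mathsf{des}}
\newcommand{\dez}{\mathsf{dez}}
\DeclareMathOperator{\DES}{DES}
\DeclareMathOperator{\DEZ}{DEZ}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\pform}{pf}

\begin{document}

\title{$k$-arrangements, descents and sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-arrangement is a permutation together with a coloring of its fixed points in $k$ colors. Fu, Han and Lin proved that the descent sets of its derangement form and of its permutation form are equidistributed, even if the derangement part is prescribed and the multiplicities of the colors are permuted. We give a short self-contained proof: the two sets are the descent sets of a single word under two total orders, and one passes from one order to the other by sorting blocks. The same two orders also give an explicit bijection, and a brief proof of the companion theorem on the symmetry of the two descent numbers.
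\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Blitvi\'c and Steingr\'imsson~\cite{bs} encoded permutations with colored fixed points by words in two ways, and conjectured that the number of descents has the same distribution in both encodings. Fu, Han and Lin~\cite{fhl} proved much more, namely a set-valued equidistribution and a symmetry of the joint distribution. This note gives simpler proofs of these results.

Write $\Sym_n$ for the symmetric group on $[n]:=\{1,\ldots,n\}$, put $\bar i:=-i$, and let $k\ge1$. A \emph{$k$-arrangement} of $[n]$ is a pair $\fa=(\pi,\phi)$, where $\pi\in\Sym_n$ and $\phi$ gives each fixed point of $\pi$ one of the \emph{colors} $\bar1,\ldots,\bar k$. To get its \emph{derangement form} $\df_k(\fa)$, overwrite every fixed point in the word $\pi(1)\cdots\pi(n)$ with its color, and renumber the remaining positive letters as $1,2,\ldots$, keeping their relative order. The \emph{permutation form} $\pform_k(\fa)$ is obtained in the same way, except that the fixed points of color $\bar k$ are not overwritten. The positive letters of $\df_k(\fa)$ form a derangement (possibly empty), the \emph{derangement part} $\Der(\fa)$. For instance, if $k=2$, $\pi=14325768$, $\phi(1)=\phi(3)=\bar1$ and $\phi(5)=\phi(8)=\bar2$, then
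\begin{equation}\label{eq:example}
\df_2(\fa)=\bar1\,2\,\bar1\,1\,\bar2\,4\,3\,\bar2,\qquad
\pform_2(\fa)=\bar1\,2\,\bar1\,1\,3\,5\,4\,6,\qquad
\Der(\fa)=2143.
\end{equation}

For a word $w=w_1\cdots w_n$ and a strict total order $\lhd$ on its alphabet, let
$$\DES_\lhd(w):=\{i\in[n-1]: w_{i+1}\lhd w_i\}.$$
With $<$ the usual order of the integers, define
$$\DES(\fa):=\DES_<(\pform_k(\fa)),\qquad \DEZ(\fa):=\DES_<(\df_k(\fa)),$$
and let $\des(\fa)$ and $\dez(\fa)$ be the sizes of these sets. Given nonnegative integers $\mathbf m=(m_1,\ldots,m_k)$, let $\A_n^k(\mathbf m)$ consist of the $k$-arrangements of $[n]$ with exactly $m_i$ fixed points of color $\bar i$ for each $i$. The main theorem is the following.

\begin{theorem}[{\cite[Thm.~1.1]{fhl}}]\label{thm:set}
Let $n,k\ge1$, $\tau\in\Sym_k$ and $\mathbf m'=(m_{\tau(1)},\ldots,m_{\tau(k)})$. There is a bijection $\Phi_k:\A_n^k(\mathbf m)\to\A_n^k(\mathbf m')$ satisfying, for all $\fa$,
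$$(\DEZ,\Der)\,\fa=(\DES,\Der)\,\Phi_k(\fa).$$
\end{theorem}

Its companion concerns the two descent numbers taken together.

\begin{theorem}[{\cite[Thm.~1.2]{fhl}}]\label{thm:sym}
Let $n,k\ge1$, $\tau\in\Sym_{k-1}$ and $\mathbf m'=(m_{\tau(1)},\ldots,m_{\tau(k-1)},m_k)$. There is a bijection $\Psi_k:\A_n^k(\mathbf m)\to\A_n^k(\mathbf m')$ satisfying, for all $\fa$,
$$(\des,\dez,\Der)\,\fa=(\dez,\des,\Der)\,\Psi_k(\fa).$$
\end{theorem}

The proof of Theorem~\ref{thm:set} in~\cite{fhl} rests on two earlier transformations. One is Han's bijection for permuting multiplicities~\cite{han}. The other is the case $k=1$, due to Foata and Han~\cite[Secs.~2--3]{fh}. It slides the fixed points one at a time by a three-case rule, and is verified through a four-case factorization. The case $k=1$ can also be deduced from a bijection of Wachs~\cite{wa} combined with Stanley's theorem on descent sets of shuffles (see~\cite[Exercise~7.93]{st}). It follows as well from a recent theorem of Adin, Elizalde, Gessel and Roichman~\cite[Thm.~1.6]{aegr}, which relies on the Gessel--Reutenauer bijection. Our proof invokes none of these results. It consists of one comparison of adjacent letters and one sorting step, and it treats all $k$ and $\tau$ at once.

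The ideas have the following sources. Ranking fixed points between anti-excedances and excedances is due to Wachs~\cite{wa}, and was extended to signed fixed points by Ji~\cite[Sec.~3]{ji}. Lemma~\ref{lem:orders} below is a colored version of Wachs' observation. Counting words whose descent set lies in a given set is a classical device going back to MacMahon. It is used in~\cite{aegr}, and Eriksen, Freij and W\"astlund~\cite[Sec.~2]{efw} insert fixed points into monotone blocks in the same spirit. For Theorem~\ref{thm:sym} we keep the involution of~\cite{fhl}, but describe and verify it without their four types of slots and their alternation lemma. The generating functions and pattern avoidance results of~\cite{fhl} are not considered here.

Section~\ref{sec:sort} contains the entire proof of Theorem~\ref{thm:set}. In Section~\ref{sec:explicit} we show that $\Phi_k$ can also be made explicit, and we prove Theorem~\ref{thm:sym}.

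\section{Two orders and the equidistribution of $\DEZ$ and $\DES$}\label{sec:sort}

Both theorems can be proved for one derangement part at a time. So we fix a derangement $\sigma$ of $[r]$, where $r=n-m_1-\cdots-m_k\ge0$. Let $\W(\mathbf m)$ be the set of words on $\{\bar1,\ldots,\bar k\}\cup[r]$ that contain $m_i$ copies of each $\bar i$ and whose positive letters, read from left to right, form $\sigma$.

The map $\df_k$ identifies $\{\fa\in\A_n^k(\mathbf m):\Der(\fa)=\sigma\}$ with $\W(\mathbf m)$. Indeed, the negative letters of a word specify the fixed points and their colors, and on the remaining positions $p_1<\cdots<p_r$ the permutation is given by
\begin{equation}\label{eq:pi}
\pi(p_j)=p_{\sigma(j)}.
\end{equation}

Write $z:=\bar k$; this is the least letter for $<$. Call the letter $\sigma(j)$ \emph{high} if $\sigma(j)>j$. All remaining letters except $z$, positive or negative, are called \emph{low}. Define a second total order $\prec$ by
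$$\text{low letters}\ \prec\ z\ \prec\ \text{high letters},$$
using the usual order among the low letters and among the high letters.

\begin{lemma}\label{lem:orders}
Let $w=\df_k(\fa)$, where $\Der(\fa)=\sigma$.
\begin{enumerate}
\item[(i)] Two letters other than $z$ that are adjacent in $\sigma$ or in $w$ compare in the same way under $<$ and under $\prec$.
\item[(ii)] We have $\DEZ(\fa)=\DES_<(w)$ and $\DES(\fa)=\DES_\prec(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We need only show that a low letter is a smaller integer than an adjacent high letter. This is clear if the low letter is negative. Otherwise the low letter is $\sigma(j)$ and the high letter is $\sigma(j')$ with $|j-j'|=1$, so that $\sigma(j)\le j-1\le j'<\sigma(j')$.

(ii) The first equality is the definition. For the second, let $u=\pform_k(\fa)$ and let $p,q$ be adjacent positions. If neither $w_p$ nor $w_q$ is $z$, then $u_p,u_q$ compare as the integers $w_p,w_q$ do, and (i) applies. If both are $z$, then $p,q$ are consecutive fixed points, and neither word has a descent there. If $w_p=z\ne w_q$, we must show that $u_q>u_p$ exactly when $w_q$ is high. For negative $w_q$, both statements are false. For positive $w_q$ we have $\pi(q)\notin\{p,q\}$, so by~\eqref{eq:pi},
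\[
u_q>u_p\iff\pi(q)>p\iff\pi(q)>q\iff w_q\text{ is high}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:set}]
Given $S\subseteq[n-1]$, cut every word into \emph{blocks} after the positions in $S$. The sets
\begin{align*}
X_S&:=\{w\in\W(\mathbf m):\DES_<(w)\subseteq S\},\\
Y_S&:=\{w\in\W(\mathbf m'):\DES_\prec(w)\subseteq S\}
\end{align*}
consist of the words whose blocks are weakly increasing for $<$ and for $\prec$, respectively. For $w\in X_S$,
\begin{center}
\emph{rename each color $\overline{\tau(i)}$ as $\bar i$, and sort each block by $\prec$.}
\end{center}
The positive letters in a block are consecutive letters of $\sigma$. By Lemma~\ref{lem:orders}(i), they increase for $<$ if and only if they increase for $\prec$. So sorting leaves the positive subword $\sigma$ unchanged, and the result lies in $Y_S$. For the same reason, restoring the names and sorting each block by $<$ maps $Y_S$ to $X_S$. These maps are mutually inverse, because a sorted block is determined by its multiset of letters. Hence $|X_S|=|Y_S|$ for every $S$.

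By inclusion--exclusion, for every $S$ there are as many $w\in\W(\mathbf m)$ with $\DES_<(w)=S$ as $w\in\W(\mathbf m')$ with $\DES_\prec(w)=S$. By Lemma~\ref{lem:orders}(ii), matching these two sets for each $S$ and each $\sigma$ gives $\Phi_k$.
\end{proof}

\begin{example}
Let $k=2$ and $\sigma=2143$, so that $\bar1\prec1\prec3\prec\bar2\prec2\prec4$. For $S=\{2,6\}$ and $\tau$ the identity, sorting gives
$$\bar1\,2\mid\bar2\,\bar1\,1\,4\mid\bar2\,3\quad\longmapsto\quad
\bar1\,2\mid\bar1\,1\,\bar2\,4\mid3\,\bar2.$$
The image is the derangement form in~\eqref{eq:example}. The corresponding permutation form $\bar1\,2\mid\bar1\,1\,3\,5\mid4\,6$ has increasing blocks, as it should.
\end{example}

\section{Explicit bijections and the symmetry of $\des$ and $\dez$}\label{sec:explicit}

We keep the notation of Section~\ref{sec:sort}. The matching chosen at the end of the preceding proof can be replaced by a definite rule, which changes the order one transposition at a time.

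Let $x\ne y$ be letters. In a word $w$, mark all factors $yx$; these do not overlap. Every maximal factor made of unmarked letters from $\{x,y\}$ then has the form $x^ay^b$. Let $\theta_{x,y}(w)$ be obtained by reversing each marked factor and each of these maximal factors. Up to interchanging the names $x$ and $y$, this is the elementary step of Han's bijection~\cite{han}. Baker-Jarvis and Sagan~\cite{bjs} use a similar exchange on shuffles of words with distinct letters.

\begin{lemma}\label{lem:theta}
Suppose that at least one of $x,y$ is negative. Then $\theta_{x,y}$ is a bijection of $\W(\mathbf m)$ onto itself. If $x$ immediately precedes $y$ in a total order $\lhd$, and $\lhd'$ is obtained from $\lhd$ by transposing them, then
$$\DES_\lhd(w)=\DES_{\lhd'}(\theta_{x,y}(w)).$$
\end{lemma}

\begin{proof}
The map only moves letters $x$ past letters $y$, so it preserves the multiplicities and the positive subword. It turns the marked factors into $xy$. The image has no other factor $xy$, since $y^bx^a$ contains none and two factors $xy$ cannot overlap. Thus the factors $xy$ of the image stand exactly where the factors $yx$ of $w$ stood. It follows that $\theta_{y,x}$ is the inverse map, and that descents between two letters of $\{x,y\}$ keep their positions. Every other letter stays in place, and compares in one and the same way with $x$ and with $y$ in both orders. So the remaining descents keep their positions too.
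\end{proof}

\begin{proof}[\bf An explicit choice of $\Phi_k$]
Start with $w\in\W(\mathbf m)$ and with the order obtained from $\prec$ by moving $z$ to the bottom. By Lemma~\ref{lem:orders}(i), the descent set of $w$ for this order is $\DES_<(w)$. Rename each $\overline{\tau(i)}$ as $\bar i$, both in the word and in the order. The word now lies in $\W(\mathbf m')$, and its descent set is unchanged.

While the current order differs from $\prec$, take the least letter $x$ in it whose immediate successor $y$ satisfies $y\prec x$. Transpose $x$ and $y$ in the order, and apply $\theta_{x,y}$ to the word. The current order always agrees with $\prec$ on positive letters, so $x$ or $y$ is negative and Lemma~\ref{lem:theta} applies. Each step removes one pair on which the two orders disagree, so the process ends at $\prec$. As the sequence of pairs $(x,y)$ does not depend on $w$, we obtain a bijection $\W(\mathbf m)\to\W(\mathbf m')$ that carries $\DES_<$ to $\DES_\prec$.
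\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:sym}]
For $1\le i\le k-2$, the letter $x=\overline{i+1}$ immediately precedes $y=\bar i$ in both $<$ and $\prec$. By Lemma~\ref{lem:theta}, applying $\theta_{x,y}$ and then interchanging the names $x$ and $y$ is a bijection that exchanges $m_i$ with $m_{i+1}$ and preserves both $\DES_<$ and $\DES_\prec$. Adjacent transpositions generate $\Sym_{k-1}$, so we may assume that $\tau$ is the identity.

Attach to both ends of $w\in\W(\mathbf m)$ a new high letter $\infty$, greatest in both orders. This adds one descent for each order. Every pair of adjacent letters now lies in exactly one \emph{segment}, by which we mean a factor running from a high letter $h$ to the next high letter $h'$. A segment without low letters has the same descents for both orders, and we leave it alone. Any other segment is uniquely of the form $h\,z^a\,v\,z^b\,h'$, where $v$ begins and ends with a low letter. Let $\Psi_k$ perform the replacement
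$$h\,z^a\,v\,z^b\,h'\quad\longmapsto\quad h\,z^b\,v\,z^a\,h'$$
in all such segments. This is an involution on $\W(\mathbf m)$.

The word $v$ has the same number $d$ of descents for both orders. Indeed, low letters compare alike, and each maximal run of $z$'s in $v$ produces exactly one descent, at its left end for $<$ and at its right end for $\prec$. By Lemma~\ref{lem:orders}(i), a high letter exceeds an adjacent low letter in both orders. Therefore the number of descents of $h\,z^a\,v\,z^b\,h'$ is
$$d+1+\min(b,1)\ \text{ for }<,\qquad d+1+\min(a,1)\ \text{ for }\prec.$$
Exchanging $a$ and $b$ exchanges these two numbers. Summing over the segments and using Lemma~\ref{lem:orders}(ii), we conclude that $\Psi_k$ exchanges $\dez$ and $\des$.
\end{proof}

\begin{example}
The $2$-arrangement $\fa$ in~\eqref{eq:example} has $\DEZ(\fa)=\{2,4,6,7\}$ and $(\des,\dez)\,\fa=(2,4)$. Let $\tau$ be the identity. Then $\Phi_2$ applies $\theta_{\bar2,\bar1}$, $\theta_{\bar2,1}$ and $\theta_{\bar2,3}$ in turn, and
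$$\df_2(\Phi_2(\fa))=\bar1\,2\,\bar1\,\bar2\,1\,4\,\bar2\,3,\qquad
\pform_2(\Phi_2(\fa))=\bar1\,3\,\bar1\,2\,1\,6\,5\,4.$$
Thus $\DES(\Phi_2(\fa))=\{2,4,6,7\}$. The high letters being $2$ and $4$, we also have
$$\df_2(\Psi_2(\fa))=\bar1\,2\,\bar2\,\bar1\,1\,4\,\bar2\,3,\qquad(\des,\dez)\,\Psi_2(\fa)=(4,2).$$
\end{example}

\begin{thebibliography}{99}

\bibitem{aegr} R.~M. Adin, S. Elizalde, I.~M. Gessel and Y. Roichman, Shuffles of permutations in cycle form, arXiv:2611.15723 (2026).

\bibitem{bjs} D. Baker-Jarvis and B.~E. Sagan, Bijective proofs of shuffle compatibility results, \emph{Adv. in Appl. Math.} \textbf{113} (2020), 101973.

\bibitem{bs} N. Blitvi\'c and E. Steingr\'imsson, Permutations, moments, measures, \emph{Trans. Amer. Math. Soc.} \textbf{374} (2021), 5473--5508.

\bibitem{efw} N. Eriksen, R. Freij and J. W\"astlund, Enumeration of derangements with descents in prescribed positions, \emph{Electron. J. Combin.} \textbf{16} (2009), \#R32.

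\bibitem{fh} D. Foata and G.-N. Han, Fix-Mahonian calculus, I: two transformations, \emph{European J. Combin.} \textbf{29} (2008), 1721--1732.

\bibitem{fhl} S. Fu, G.-N. Han and Z. Lin, $k$-arrangements, statistics, and patterns, \emph{SIAM J. Discrete Math.} \textbf{34} (2020), 1830--1853.

\bibitem{han} G.-N. Han, Une courte d\'emonstration d'un r\'esultat sur la $Z$-statistique, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{314} (1992), 969--971.

\bibitem{ji} K.~Q. Ji, Revisiting $q$-derangement numbers via decorated permutations, arXiv:2607.04798 (2026).

\bibitem{st} R.~P. Stanley, \emph{Enumerative Combinatorics}, Vol.~2, Cambridge University Press, 1999.

\bibitem{wa} M.~L. Wachs, On $q$-derangement numbers, \emph{Proc. Amer. Math. Soc.} \textbf{106} (1989), 273--278.

\end{thebibliography}

\end{document}
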